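\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Div}{div}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{extthm}{Theorem}
\renewcommand{\theextthm}{\Alph{extthm}}

\begin{document}

\title{A short proof of the stability of the Ginzburg-Landau vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the nonlinear coercivity estimate of Gravejat, Pacherie and Smets for the Ginzburg-Landau vortex of degree one, and hence of its orbital stability under the Gross-Pitaevskii flow. We translate the field so that its mean on the circle of radius $2$ vanishes. The renormalized energy is then the sum of two non-negative parts, one on each side of that circle, and both are estimated with the Wirtinger inequality. No knowledge of the linearized operator is required.
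\end{abstract}

\section{Introduction}

The Ginzburg-Landau equation
\begin{equation}
\label{eq:GL}
\Delta \Psi + (1 - |\Psi|^2) \Psi = 0
\end{equation}
has a smooth solution on $\R^2$ of the form $V(x) = \rho(r) e^{i \theta}$, whose profile $\rho$ increases from $0$ to $1$. This is the vortex of degree one. It is a stationary state of the Gross-Pitaevskii equation
\begin{equation}
\label{eq:GP}
i \partial_t \Psi + \Delta \Psi + (1 - |\Psi|^2) \Psi = 0.
\end{equation}
The energy density attached to both equations,
$$
e(\Psi) := \frac{1}{2} |\nabla \Psi|^2 + \frac{1}{4} (1 - |\Psi|^2)^2,
$$
is not integrable for $\Psi = V$. P.~Gravejat, E.~Pacherie and D.~Smets~\cite{GPS} found a setting in which the energy can be renormalized, and proved that it is then coercive near the vortex. The purpose of this paper is to give a simpler proof of their theorem.

We keep their setting. The space $H$ consists of the $\Psi \in H^1_{\rm loc}(\R^2, \C)$ for which
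$$
\| \Psi \|_H^2 := \int_{\R^2} \big( |\nabla (\Psi \bar{V})|^2 + (1 - |V|^2) |\nabla \Psi|^2 \big)
$$
is finite. The energy space and its distance are
\begin{gather*}
E := \big\{ \Psi \in H \text{ s.t. } 1 - |\Psi|^2 \in L^2(\R^2) \big\},\\
d_E(\Psi_1, \Psi_2) := \| \Psi_1 - \Psi_2 \|_H + \big\| |\Psi_1|^2 - |\Psi_2|^2 \big\|_{L^2},
\end{gather*}
and the orbit of $\Psi$ is $\Orb(\Psi) := \{ e^{- i \varphi} \Psi(\cdot + a), \ \varphi \in \R, \ a \in \R^2 \}$.

\begin{prop}
\label{prop:renorm}
For any $\Psi \in E$, the limit
$$
\boE(\Psi) := \lim_{R \to + \infty} \int_{B_R} \big( e(\Psi) - e(V) \big)
$$
exists, and $|\boE(\Psi)| \leq K d_E(V, \Psi)^2$ for a universal constant $K$. The orbit of $\Psi$ lies in $E$, and $\boE$ is constant on it.
\end{prop}

To state the main result, we set
$$
D(\Psi) := \inf_{\Phi \in \Orb(\Psi)} \| \Phi - V \|_H \leq d_E(V, \Orb(\Psi)).
$$

\begin{thm}
\label{thm:coer}
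There are constants $\kappa > 0$ and $\delta > 0$ such that every $\Psi \in E$ with $D(\Psi) < \delta$ satisfies
$$
\boE(\Psi) \geq \kappa \, d_E(V, \Orb(\Psi))^2.
$$
In particular, this holds when $d_E(V, \Orb(\Psi)) < \delta$.
\end{thm}

The last assertion is~\cite[Theorem 1]{GPS}. The first is slightly stronger, because $|\Psi|^2 - |V|^2$ is not assumed to be small in $L^2$.

The consequence for the dynamics uses the Cauchy theory of F.~Bethuel and D.~Smets~\cite{BS}, in the following form.

\begin{prop}
\label{prop:cauchy}
Let $\Psi_0 \in E$. Then $\Psi_0 + H^1(\R^2) \subset E$, and exactly one solution $t \mapsto \Psi_t$ of~\eqref{eq:GP} in $\mathcal{C}^0(\R, \Psi_0 + H^1(\R^2))$ starts from $\Psi_0$. It satisfies $\boE(\Psi_t) = \boE(\Psi_0)$ for all $t$.
\end{prop}

We then recover the orbital stability of the vortex~\cite[Theorem 2]{GPS}.

\begin{thm}
\label{thm:stab}
There are constants $\delta' > 0$ and $C > 0$ such that, for $\Psi_0 \in E$ with $d_E(V, \Psi_0) \leq \delta'$,
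$$
\sup_{t \in \R} d_E(V, \Orb(\Psi_t)) \leq C \, d_E(V, \Psi_0).
$$
\end{thm}

No result of~\cite{GPS} is used below. Apart from textbook tools, the proof of Theorem~\ref{thm:coer} relies only on the monotonicity and decay of $\rho$, which are recalled in Appendix~\ref{sec:profile}. We do not revisit the two other results of~\cite{GPS}, on global minimality and on the speed of the modulation parameters.

\medskip

We identify $\R^2$ with $\C$ and write $\langle z_1, z_2 \rangle := {\rm Re}(z_1 \bar{z}_2)$. The open disk of radius $R$ about the origin is $B_R$, and
$$
B := B_2, \qquad \Omega := \R^2 \setminus \overline{B}.
$$
The circle $\T := \R / 2 \pi \mathbb{Z}$ carries the probability measure $d\theta / 2\pi$, and $\| \cdot \|_\T$ is the corresponding $L^2$-norm. The Wirtinger inequality states that $\| v \|_\T \leq \| v' \|_\T$ when $v$ has mean zero. Finally, $X \lesssim Y$ means that $X \leq C Y$ for a universal constant $C$.

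\section{Strategy of the proofs}

We state here four lemmas, deduce the two theorems from them, and compare the argument with earlier ones. The lemmas are proved in Sections~\ref{sec:split} to~\ref{sec:center}. We also use three elementary facts, which are checked in Appendices~\ref{sec:profile} and~\ref{sec:space}:
\begin{gather}
\label{eq:half}
\rho^2 \geq \frac{1}{2} \quad \text{on } \Omega,\\
\label{eq:norm}
\| \psi \|_H \lesssim \| \psi \|_{H^1(B)} + \| \nabla (\psi / V) \|_{L^2(\Omega)} \lesssim \| \psi \|_H,\\
\label{eq:transl}
\| \Psi(\cdot + a) - V \|_H \lesssim \| \Psi - V \|_H + |a| \quad \text{for } |a| \leq 1.
\end{gather}

\subsection{Concerning the energy and Proposition~\ref{prop:renorm}}

To a function $\Psi \in E$ we always associate
$$
\eps := \Psi - V, \qquad \eta := |\Psi|^2 - \rho^2, \qquad u := \Psi / V,
$$
so that $d_E(V, \Psi) = \| \eps \|_H + \| \eta \|_{L^2}$. Dividing by a solution is a classical device, used by P.~Mironescu~\cite{M96}, by L.~Lassoued and P.~Mironescu~\cite{LM}, and on annuli by D.~Golovaty and L.~Berlyand~\cite{GB}. We divide only in $\Omega$, away from the zero of $V$. The disk contributes the quadratic form
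$$
Q(f) := \int_B \big( |\nabla f|^2 - (1 - \rho^2) |f|^2 \big) - \frac{\rho'(2)}{\rho(2)} \int_{\partial B} |f|^2,
$$
which is continuous on $H^1(B)$.

\begin{lem}
\label{lem:split}
For $\Psi \in E$, the limit $\boE(\Psi)$ exists and
\begin{equation}
\label{eq:split}
2 \boE(\Psi) = Q(\eps) + \int_\Omega \rho^2 |\nabla u|^2 + P(u) + \frac{1}{2} \int_{\R^2} \eta^2,
\end{equation}
where
$$
P(u) := 2 \int_2^{+ \infty} \bigg( \int_0^{2 \pi} \langle i u, \partial_\theta u \rangle \, d\theta \bigg) \frac{\rho^2}{r} \, dr.
$$
The integral in $r$ converges absolutely, and $|P(u)| \leq 2 \int_\Omega |\nabla u|^2$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:renorm}]
Since $\nabla u = \nabla(\eps / V)$, the bound on $|\boE(\Psi)|$ follows from Lemma~\ref{lem:split} and~\eqref{eq:norm}. Phase shifts preserve $E$ and $\boE$. Translations preserve $E$, by iterating~\eqref{eq:transl}. To see that they preserve $\boE$, we observe as in~\cite{GPS} that
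$$
\int_{B_{R - |a|}} e(\Psi) \leq \int_{B_R} e(\Psi(\cdot + a)) \leq \int_{B_{R + |a|}} e(\Psi).
$$
Since $e(V) = O(r^{-2})$, the integrals of $e(V)$ over these three disks differ by $O(1/R)$. We subtract them and let $R \to + \infty$.
\end{proof}

\subsection{Concerning the lower bound and Theorem~\ref{thm:coer}}

The second variation of the energy at $V$ was studied by P.~Mironescu~\cite{M95}, and by M.~del Pino, P.~Felmer and M.~Kowalczyk~\cite{dPFK}, who showed that it is non-negative on its natural domain and vanishes only on the infinitesimal translations. The proof in~\cite{GPS} builds on this theorem. It treats the angular Fourier modes in several groups, obtains coercivity from Fredholm theory, and joins an inner and an outer estimate at a large radius which depends on $\Psi$. The analogue of $P$ is controlled by a quantitative version of a decomposition of P.~G\'erard~\cite{Ge}, involving a frequency cut-off and a lifting of the phase.

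We know of no other proof. The estimate is used as an input by Y.~Liu and L.~Zhao~\cite{LZ}. Related coercivity estimates, on the plane in~\cite[Section 8]{dPJMW} and on a disk in~\cite[Section 5]{HS}, also go through the Fourier modes of the linearized operator.

We retain from~\cite{GPS} the idea that $\eta^2$ should not be expanded at infinity, where it is needed to control $P$. Here it is not expanded anywhere, so the linearized operator never appears. The control of $P$ comes from an inequality on a single circle.

\begin{lem}
\label{lem:circle}
There exists $\sigma > 0$ with the following property. If $u \in H^1(\T, \C)$ has mean $m$ and $\| u - m \|_\T \leq \sigma$, then
$$
2 \bigg| \int_\T \langle i u, u' \rangle \bigg| \leq \frac{9}{10} \int_\T \big( |u'|^2 + (1 - |u|^2)^2 \big).
$$
\end{lem}

Some hypothesis is necessary, as $u = e^{- i \theta}$ shows. Ours puts no restriction on $m$. This matters because the phase of a small perturbation of $V$ in $H$ may drift without bound as $r \to + \infty$.

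Lemma~\ref{lem:circle} absorbs $P$ on all circles where $r^2 \rho^2 \geq 2$, and by~\eqref{eq:half} this covers $\Omega$. The remaining disk $B$ is so small that its first Dirichlet eigenvalue exceeds $1$. As a result, one complex constraint makes $Q$ non-negative, with no help from $\eta^2$.

\begin{lem}
\label{lem:disk}
Let $f \in H^1(B, \C)$.

\noindent $(i)$ We have $\| f \|_{H^1(B)}^2 \leq 17 \, Q(f) + C \int_{\partial B} |f|^2$ for a universal constant $C$.

\noindent $(ii)$ If $\int_{\partial B} f = 0$, then $Q(f) \geq 0$.
\end{lem}

These two lemmas give the estimate for suitably centered functions.

\begin{prop}
\label{prop:centered}
There exists $\delta_0 > 0$ such that, if $\Psi \in E$ satisfies
$$
\int_{\partial B} \Psi = 0 \quad \text{and} \quad \| \nabla u \|_{L^2(\Omega)} \leq \delta_0,
$$
then $d_E(V, e^{- i \varphi} \Psi)^2 \lesssim \boE(\Psi)$ for some $\varphi \in \R$.
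\end{prop}

\begin{proof}
Let $m(r)$ be the mean of $u$ on $\partial B_r$. A phase shift affects neither the hypotheses nor $\boE$, so we may assume that $m(2)$ is real and non-negative. We prove the estimate with $\varphi = 0$.

The trace and Poincar\'e inequalities on $B_{2r} \setminus B_r$ give
\begin{equation}
\label{eq:osc}
\| u(r e^{i \cdot}) - m(r) \|_\T \lesssim \| \nabla u \|_{L^2(\Omega)} \quad \text{for } r \geq 2,
\end{equation}
where the constant is independent of $r$ by scaling. For $\delta_0$ small, Lemma~\ref{lem:circle} therefore applies on almost every circle $\partial B_r$ with $r > 2$. Since $|u|^2 - 1 = \eta / \rho^2$, and $r^2 \rho^2 \geq 2$ on $\Omega$, it yields
$$
|P(u)| \leq \frac{9}{10} \int_\Omega \Big( \frac{\rho^2}{r^2} |\partial_\theta u|^2 + \frac{\eta^2}{r^2 \rho^2} \Big) \leq \frac{9}{10} \int_\Omega \Big( \rho^2 |\nabla u|^2 + \frac{\eta^2}{2} \Big).
$$
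By~\eqref{eq:split} and~\eqref{eq:half}, we obtain
$$
2 \boE(\Psi) \geq Q(\eps) + \frac{1}{20} \Big( \| \nabla u \|_{L^2(\Omega)}^2 + \| \eta \|_{L^2}^2 \Big).
$$
Both $\Psi$ and $V$ have mean zero on $\partial B$, so $Q(\eps) \geq 0$ by Lemma~\ref{lem:disk}~$(ii)$. Hence
\begin{equation}
\label{eq:three}
Q(\eps) \leq 2 \boE(\Psi) \quad \text{and} \quad \| \nabla u \|_{L^2(\Omega)}^2 + \| \eta \|_{L^2}^2 \leq 40 \, \boE(\Psi).
\end{equation}

It remains to estimate $\eps$ in $B$. Since $m(2) \geq 0$, we have $\big| m(2) - |u| \big| \leq |u - m(2)|$, and thus
$$
|\eps| \leq |u - 1| \leq 2 |u - m(2)| + \big| |u| - 1 \big| \quad \text{on } \partial B.
$$
In $\Omega$, we have $\big| |u| - 1 \big| \leq \big| |u|^2 - 1 \big| \leq 2 |\eta|$ and $\big| \nabla |u| \big| \leq |\nabla u|$. By~\eqref{eq:osc} and the trace inequality for $|u| - 1 \in H^1(\Omega)$,
$$
\int_{\partial B} |\eps|^2 \lesssim \| \nabla u \|_{L^2(\Omega)}^2 + \| \eta \|_{L^2}^2.
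$$
Lemma~\ref{lem:disk}~$(i)$ and~\eqref{eq:three} now give $\| \eps \|_{H^1(B)}^2 \lesssim \boE(\Psi)$. With~\eqref{eq:norm} and~\eqref{eq:three}, this proves that $\| \eps \|_H^2 + \| \eta \|_{L^2}^2 \lesssim \boE(\Psi)$.
\end{proof}

The centering condition replaces the usual orthogonality conditions, and a small translation achieves it.

\begin{lem}
\label{lem:center}
If $\Psi \in H$ and $\| \Psi - V \|_H$ is small enough, there exists $a \in \R^2$ such that $|a| \lesssim \| \Psi - V \|_H$ and $\int_{\partial B} \Psi(\cdot + a) = 0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:coer}]
Both sides of the inequality depend only on the orbit of $\Psi$, so we may assume that $\| \Psi - V \|_H < \delta$. For $\delta$ small, Lemma~\ref{lem:center} provides a translate $\Phi = \Psi(\cdot + a)$ with mean zero on $\partial B$ and $|a| \lesssim \delta$. By~\eqref{eq:norm} and~\eqref{eq:transl},
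$$
\| \nabla (\Phi / V) \|_{L^2(\Omega)} \lesssim \| \Phi - V \|_H \lesssim \delta.
$$
After decreasing $\delta$, we can apply Proposition~\ref{prop:centered} to $\Phi$. We conclude that
\[
d_E(V, \Orb(\Psi))^2 \leq d_E(V, e^{- i \varphi} \Phi)^2 \lesssim \boE(\Phi) = \boE(\Psi). \qedhere
\]
\end{proof}

\subsection{Concerning the dynamics and Theorem~\ref{thm:stab}}

Proposition~\ref{prop:cauchy} is derived from~\cite{BS} in Appendix~\ref{sec:cauchy}. Stability then follows by the usual continuity argument.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Set $C := \max \{ 1, (K / \kappa)^{1/2} \}$ and $\delta' := \delta / (2 C)$. Since $V$ and $\nabla V$ are bounded, $\| w(\cdot + a) \|_H \lesssim \| w \|_{H^1}$ uniformly in $a$. Hence $|D(\Psi_t) - D(\Psi_s)| \lesssim \| \Psi_t - \Psi_s \|_{H^1}$, and $t \mapsto D(\Psi_t)$ is continuous. Whenever $D(\Psi_t) < \delta$, Theorem~\ref{thm:coer} and Propositions~\ref{prop:renorm} and~\ref{prop:cauchy} give
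$$
D(\Psi_t) \leq d_E(V, \Orb(\Psi_t)) \leq \big( \boE(\Psi_0) / \kappa \big)^{1/2} \leq C \, d_E(V, \Psi_0) \leq \frac{\delta}{2}.
$$
So $D(\Psi_t)$ takes no value in $(\delta/2, \delta)$. As $D(\Psi_0) \leq \delta / 2$, these inequalities hold for all $t$.
\end{proof}

\section{Splitting of the energy - Proof of Lemma~\ref{lem:split}}
\label{sec:split}

For a smooth positive function $\phi$ and for $f \in H^1_{\rm loc}$, the Leibniz rule gives Jacobi's identity
\begin{equation}
\label{eq:jacobi}
|\nabla f|^2 + \frac{\Delta \phi}{\phi} |f|^2 = \phi^2 \Big| \nabla \frac{f}{\phi} \Big|^2 + \Div \Big( |f|^2 \frac{\nabla \phi}{\phi} \Big).
\end{equation}
The choice $\phi = \rho$ is standard for vortices (see e.g.~\cite{INSZ}). We have $\Delta \rho / \rho = r^{-2} - (1 - \rho^2)$ by~\eqref{eq:ode}, so that, away from the origin,
\begin{equation}
\label{eq:ell}
\ell(f) := |\nabla f|^2 - (1 - \rho^2) |f|^2 = \rho^2 \Big| \nabla \frac{f}{\rho} \Big|^2 - \frac{|f|^2}{r^2} + \Div \Big( |f|^2 \frac{\nabla \rho}{\rho} \Big).
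\end{equation}

Since $1 - |\Psi|^2 = 1 - \rho^2 - \eta$, we have
$$
2 \big( e(\Psi) - e(V) \big) = \ell(\Psi) - \ell(V) + \frac{\eta^2}{2}.
$$
In $\Omega$, we use~\eqref{eq:ell} with $\Psi / \rho = e^{i \theta} u$ and $V / \rho = e^{i \theta}$, and find
$$
\ell(\Psi) - \ell(V) = \rho^2 |\nabla u|^2 + \frac{2 \rho^2}{r^2} \langle i u, \partial_\theta u \rangle + \Div \Big( \eta \frac{\nabla \rho}{\rho} \Big).
$$
For $R > 2$, the divergence theorem then gives
\begin{align*}
2 \int_{B_R} \big( e(\Psi) - e(V) \big) = {} & Q(\Psi) - Q(V) + \frac{1}{2} \int_{B_R} \eta^2 + \frac{\rho'(R)}{\rho(R)} \int_{\partial B_R} \eta \\
& + \int_{B_R \setminus B} \rho^2 \Big( |\nabla u|^2 + \frac{2}{r^2} \langle i u, \partial_\theta u \rangle \Big).
\end{align*}
The function $V$ solves~\eqref{eq:GL} and satisfies $\partial_r V = (\rho' / \rho) V$. By Green's formula, it lies in the kernel of the bilinear form associated with $Q$, so $Q(\Psi) - Q(V) = Q(\eps)$. The term on $\partial B_R$ is $O(R^{-2} \log R)$ by~\eqref{eq:decay} and~\eqref{eq:growth}. Finally, let $m(r)$ be the mean of $u$ on $\partial B_r$. By the Wirtinger inequality,
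$$
\bigg| \int_0^{2 \pi} \langle i u, \partial_\theta u \rangle \, d\theta \bigg| = \bigg| \int_0^{2 \pi} \langle i (u - m(r)), \partial_\theta u \rangle \, d\theta \bigg| \leq \int_0^{2 \pi} |\partial_\theta u|^2 \, d\theta.
$$
Since $\nabla u \in L^2(\Omega)$ by~\eqref{eq:norm}, this proves the assertions about $P$. Letting $R \to + \infty$, we obtain~\eqref{eq:split}. \qed

\section{The inequality on a circle - Proof of Lemma~\ref{lem:circle}}

Multiplying $u$ by a constant of modulus one, we may assume that $m$ is real. Write $v := u - m = \alpha + i \beta$, where $\alpha$ and $\beta$ are real with mean zero. An integration by parts gives $\int_\T \langle i u, u' \rangle = 2 \int_\T \alpha \beta'$. Using $\| \alpha \|_\T \leq \| \alpha' \|_\T$, we deduce that
\begin{equation}
\label{eq:area}
2 \bigg| \int_\T \langle i u, u' \rangle \bigg| \leq \frac{2}{\sqrt{5}} \Big( 5 \| \alpha \|_\T^2 + \| \beta' \|_\T^2 \Big) \leq \frac{2}{\sqrt{5}} \Big( \| u' \|_\T^2 + 4 \| \alpha \|_\T^2 \Big).
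\end{equation}

To compare $4 \| \alpha \|_\T^2$ with the potential term, consider
$$
w := |u|^2 - 1 - |v|^2 = m^2 - 1 + 2 m \alpha.
$$
Since $\alpha$ has mean zero and $\| \alpha \|_\T \leq \sigma$,
\begin{align*}
\| w \|_\T^2 & = (m^2 - 1)^2 + 4 m^2 \| \alpha \|_\T^2 \\
& = \big( m^2 - 1 + 2 \| \alpha \|_\T^2 \big)^2 + 4 \| \alpha \|_\T^2 \big( 1 - \| \alpha \|_\T^2 \big) \geq 4 (1 - \sigma^2) \| \alpha \|_\T^2.
\end{align*}
On the other hand, $v$ has mean zero, so $\| v \|_{L^\infty} \leq 2 \pi \| u' \|_\T$ and
$$
\| w \|_\T \leq \| 1 - |u|^2 \|_\T + \| v \|_{L^\infty} \| v \|_\T \leq \| 1 - |u|^2 \|_\T + 2 \pi \sigma \| u' \|_\T.
$$
Set $S := \| u' \|_\T^2 + \| 1 - |u|^2 \|_\T^2$. For $\sigma \leq 1/2$, the last two estimates give
$$
4 \| \alpha \|_\T^2 \leq \| 1 - |u|^2 \|_\T^2 + C \sigma S,
$$
with $C$ universal. The right-hand side of~\eqref{eq:area} is thus at most $\frac{2}{\sqrt{5}} (1 + C \sigma) S$. Since $2 / \sqrt{5} < 9/10$, the lemma holds for $\sigma$ small. \qed

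\section{The form on the disk - Proof of Lemma~\ref{lem:disk}}

The function $\phi(x) := \cos(3 x_1 / 4) \cos(3 x_2 / 4)$ is positive on $\overline{B}$, because $3/2 < \pi / 2$, and it satisfies $\Delta \phi = - \frac{9}{8} \phi$. Integrating~\eqref{eq:jacobi} over $B$, we get
$$
\int_B \Big( |\nabla f|^2 - \frac{9}{8} |f|^2 \Big) \geq - C \int_{\partial B} |f|^2.
$$
Statement $(i)$ follows, since
$$
17 \, \ell(f) \geq 17 \big( |\nabla f|^2 - |f|^2 \big) = |\nabla f|^2 + |f|^2 + 16 \Big( |\nabla f|^2 - \frac{9}{8} |f|^2 \Big).
$$

For $(ii)$, we may assume by density that $f$ is smooth on $\overline{B}$. Write $f = g + h$, where $g(x) := \frac{1}{2 \pi} \int_0^{2 \pi} f(e^{i t} x) \, dt$ is the radial part of $f$. The function $h$ is smooth, vanishes at the origin, and has mean zero on each circle $\partial B_r$. The coefficients of $Q$ are radial, so $Q(f) = Q(g) + Q(h)$.

The hypothesis says that $g = 0$ on $\partial B$, so $Q(g) \geq 0$ by $(i)$. For $h$, we integrate~\eqref{eq:ell} over $B \setminus B_s$ and let $s \to 0$. The flux through $\partial B$ cancels the boundary term of $Q$. The flux through $\partial B_s$ is $O(s^2)$, because $h = O(s)$ there and $\rho'(s) / \rho(s) = O(1/s)$ by Lemma~\ref{lem:barrier}. Hence
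$$
Q(h) = \lim_{s \to 0} \int_{B \setminus B_s} \bigg( \rho^2 \Big| \partial_r \frac{h}{\rho} \Big|^2 + \frac{|\partial_\theta h|^2 - |h|^2}{r^2} \bigg),
$$
which is non-negative by the Wirtinger inequality. \qed

\section{Choice of the center - Proof of Lemma~\ref{lem:center}}
\label{sec:center}

We use Brouwer's theorem, in the spirit of the centering argument of H.~Weinberger~\cite{We}. Let $\tau := \| \Psi - V \|_H$, and let $F(a) \in \C$ be the mean of $\Psi(\cdot + a)$ on $\partial B$. The map $F$ is continuous, since $a \mapsto \Psi(\cdot + a)$ is continuous with values in $H^1(B)$. The derivative of $V$ in the direction $a \in \C$ is
$$
a \cdot \nabla V = \frac{1}{2} \Big( \rho' + \frac{\rho}{r} \Big) a + \frac{1}{2} \Big( \rho' - \frac{\rho}{r} \Big) \bar{a} \, e^{2 i \theta}.
$$
Its mean on $\partial B$ is $\gamma a$, with $\gamma := \rho'(2)/2 + \rho(2)/4 > 0$, and the mean of $V$ is zero. Moreover, $\| \Psi - V \|_{H^1(B_4)} \lesssim \tau$ by Lemma~\ref{lem:norm}. Taylor's formula for $V$ and the trace inequality for $\Psi - V$ thus give a universal $C$ such that
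$$
|a - F(a) / \gamma| \leq C (|a|^2 + \tau) \quad \text{for } |a| \leq 1.
$$
Set $s := 2 C \tau$. For $\tau$ small, we have $s \leq 1$ and $s^2 \leq \tau$, so $a \mapsto a - F(a) / \gamma$ maps the closed disk $\{ |a| \leq s \}$ into itself. It has a fixed point, at which $F$ vanishes. \qed

\appendix
\numberwithin{lem}{section}

\section{Properties of the profile}
\label{sec:profile}

We take the following facts from~\cite{CEQ, HH}. The vortex $V$ is smooth. Its profile is increasing, satisfies $\rho(0) = 0$ and $0 < \rho < 1$ on $(0, + \infty)$, and solves
\begin{equation}
\label{eq:ode}
\rho'' + \frac{\rho'}{r} - \frac{\rho}{r^2} + (1 - \rho^2) \rho = 0,
\end{equation}
with
\begin{equation}
\label{eq:decay}
1 - \rho = O(r^{-2}) \quad \text{and} \quad \rho' = O(r^{-3}) \quad \text{as } r \to + \infty.
\end{equation}
By induction,~\eqref{eq:ode} gives $\rho^{(k)} = O(r^{-2})$ for all $k \geq 1$. Therefore
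\begin{equation}
\label{eq:decayV}
\nabla V = O(r^{-1}) \quad \text{and} \quad \nabla^k V = O(r^{-2}) \quad \text{for } k \geq 2.
\end{equation}
Inequality~\eqref{eq:half} comes from a standard comparison with a subsolution.

\begin{lem}
\label{lem:barrier}
We have $\rho(r) \geq b(r) := r / \sqrt{r^2 + 4}$ for all $r \geq 0$.
\end{lem}

\begin{proof}
We compute
$$
b'' + \frac{b'}{r} - \frac{b}{r^2} + (1 - b^2) b = \frac{3 r^3}{(r^2 + 4)^{5/2}} \geq 0.
$$
Hence $W := r (\rho b' - b \rho')$ satisfies $W' \geq r \rho b (b^2 - \rho^2)$. Suppose that the open set $\{ b > \rho \}$ has a component $(r_1, r_2)$. Then $W$ is strictly increasing on it. We have $W(r_1) \geq 0$, since $b = \rho$ and $b' \geq \rho'$ at $r_1$. Likewise $W(r_2) \leq 0$ if $r_2$ is finite, while $W \to 0$ at infinity by~\eqref{eq:decay}. This is a contradiction.
\end{proof}

\section{Properties of the space \textit{H}}
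\label{sec:space}

We check~\eqref{eq:norm} and~\eqref{eq:transl}. The computations are close to those in~\cite[Appendix B]{GPS}.

\begin{lem}
\label{lem:norm}
The equivalence~\eqref{eq:norm} holds for all $\psi \in H^1_{\rm loc}(\R^2)$. For $\psi \in H$ and $R \geq 2$, we also have
\begin{equation}
\label{eq:growth}
\frac{1}{R \log R} \int_{\partial B_R} |\psi|^2 + \int_\Omega \frac{|\psi|^2}{r^4} + \| \psi \|_{H^1(B_4)}^2 \lesssim \| \psi \|_H^2.
\end{equation}
\end{lem}

\begin{proof}
Set $u := \psi / V$. Let $N$ be the middle term of~\eqref{eq:norm}, and $M := \min \{ N, \| \psi \|_H \}$. On $B$, we have $|\nabla V| \geq \rho / r \geq 1 / \sqrt{8}$ and $1 - \rho^2 \geq 1 - \rho(2)^2 > 0$. Since $\nabla (\psi \bar{V}) = \bar{V} \nabla \psi + \psi \nabla \bar{V}$, the integrand of $\| \psi \|_H^2$ is comparable on $B$ to $|\psi|^2 + |\nabla \psi|^2$. In particular, $\| \psi \|_{L^2(\partial B)} \lesssim M$.

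On $\Omega$, the functions $\psi$, $u$ and $\psi \bar{V} = \rho^2 u$ have comparable moduli. The Cauchy-Schwarz inequality along rays gives
$$
|f(R e^{i \theta})|^2 \leq 2 |f(2 e^{i \theta})|^2 + 2 \log \Big( \frac{R}{2} \Big) \int_2^R |\partial_r f(r e^{i \theta})|^2 \, r \, dr.
$$
We apply it to $f = u$ and to $f = \psi \bar{V}$, and integrate in $\theta$. This yields $\int_{\partial B_R} |\psi|^2 \lesssim M^2 R \log R$, and hence $\| r^{-2} u \|_{L^2(\Omega)} \lesssim M$. By~\eqref{eq:decay} and~\eqref{eq:decayV}, we have on $\Omega$
$$
\big| \nabla (\psi \bar{V}) - \rho^2 \nabla u \big| \lesssim \frac{|u|}{r^2} \quad \text{and} \quad (1 - \rho^2)^{1/2} |\nabla \psi| \lesssim |\nabla u| + \frac{|u|}{r^2}.
$$
This proves~\eqref{eq:norm} and bounds the first two terms of~\eqref{eq:growth}. The third is then bounded too, because $1 - \rho^2$ has a positive lower bound on $B_4$.
\end{proof}

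\begin{lem}
Estimate~\eqref{eq:transl} holds for all $\Psi \in H$.
\end{lem}

\begin{proof}
Let $|a| \leq 1$ and $g := V(\cdot + a) / V$. By~\eqref{eq:decayV}, the field $X := \nabla V / V$ satisfies $|\nabla X| \lesssim r^{-2}$ for $r \geq 1$. On $\Omega$, we therefore have
$$
|g| \leq \sqrt{2} \quad \text{and} \quad |\nabla g| = |g| \, |X(\cdot + a) - X| \lesssim \frac{|a|}{r^2}.
$$
Since $V$ is smooth,~\eqref{eq:norm} gives $\| V(\cdot + a) - V \|_H \lesssim |a|$. Next let $\psi := \Psi - V$. For $r > 3$, we write $\psi(\cdot + a) / V = g \, (\psi / V)(\cdot + a)$. By Lemma~\ref{lem:norm},
$$
\| \psi(\cdot + a) \|_H^2 \lesssim \| \psi \|_{H^1(B_4)}^2 + \int_\Omega \Big( \Big| \nabla \frac{\psi}{V} \Big|^2 + \frac{|\psi|^2}{r^4} \Big) \lesssim \| \psi \|_H^2.
$$
The triangle inequality concludes the proof.
\end{proof}

\section{On the Cauchy problem - Proof of Proposition~\ref{prop:cauchy}}
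\label{sec:cauchy}

This appendix plays no role in Theorem~\ref{thm:coer}. We reduce Proposition~\ref{prop:cauchy} to the following result by mollifying $\Psi_0 \bar{V}$, essentially as in~\cite{GPS}.

\begin{extthm}[\cite{BS}]
\label{thm:BS}
Let $U \in L^\infty(\R^2, \C)$ be such that $1 - |U|^2$, $\nabla |U|$ and $\nabla^k U$, for all $k \geq 2$, belong to $L^2(\R^2)$. For each $w_0 \in H^1(\R^2)$, there is a unique $w \in \mathcal{C}^0(\R, H^1(\R^2))$ such that $w(0) = w_0$ and $U + w$ solves~\eqref{eq:GP}. The quantity
$$
\boE_U(w) := \int_{\R^2} \Big( \frac{1}{2} |\nabla w|^2 - \langle \Delta U, w \rangle + \frac{1}{4} (1 - |U + w|^2)^2 \Big)
$$
does not depend on time.
\end{extthm}

Let $\Psi_0 \in E$. Since $|\Psi_0| \leq 1 + \big| 1 - |\Psi_0|^2 \big|^{1/2}$, we have $\Psi_0 \in L^\infty + L^4$. Any $w \in H^1(\R^2)$ lies in $H \cap L^2 \cap L^4$, so $|\Psi_0 + w|^2 - |\Psi_0|^2 = 2 \langle \Psi_0, w \rangle + |w|^2$ is in $L^2$. Thus $\Psi_0 + H^1(\R^2) \subset E$.

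Set $f := \Psi_0 \bar{V}$, $G := \zeta * f$ and $U := V G$, where $\zeta \in \mathcal{C}_c^\infty(\R^2)$ has integral one. Since $f \in L^\infty + L^4$ and $\nabla f \in L^2$, the function $G$ is bounded, $\nabla^k G \in L^2$ for $k \geq 1$, and $f - G \in H^1$. Using~\eqref{eq:decay},~\eqref{eq:growth} and the definition of $H$ for the second term, we see that
$$
\Psi_0 - U = V (f - G) + (1 - \rho^2) \Psi_0 \in H^1(\R^2).
$$
In particular $U \in E$. By~\eqref{eq:decay},~\eqref{eq:decayV} and the Leibniz rule, $\nabla |U|$, $\partial_r U$ and $\nabla^k U$ for $k \geq 2$ are in $L^2$. Theorem~\ref{thm:BS} therefore gives existence and uniqueness in $U + H^1 = \Psi_0 + H^1$.

Finally, for $w \in H^1(\R^2)$,
$$
\int_{B_R} \langle \nabla U, \nabla w \rangle = - \int_{B_R} \langle \Delta U, w \rangle + \int_{\partial B_R} \langle \partial_r U, w \rangle.
$$
The last term is an integrable function of $R$, so it tends to zero along some sequence $R_n \to + \infty$. It follows that $\boE(U + w) - \boE(U) = \boE_U(w) - \boE_U(0)$, and $\boE$ is conserved. \qed

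\begin{thebibliography}{99}

\bibitem{BS}
F.~Bethuel and D.~Smets. A remark on the Cauchy problem for the 2D Gross-Pitaevskii equation with nonzero degree at infinity. \emph{Differential Integral Equations}, 20(3):325--338, 2007.

\bibitem{CEQ}
X.~Chen, C.M.~Elliott and T.~Qi. Shooting method for vortex solutions of a complex-valued Ginzburg-Landau equation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 124(6):1075--1088, 1994.

\bibitem{dPFK}
M.~del Pino, P.~Felmer and M.~Kowalczyk. Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality. \emph{Int. Math. Res. Not.}, 2004(30):1511--1527, 2004.

\bibitem{dPJMW}
M.~del Pino, R.~Juneman, M.~Musso and J.~Wei. On the vortex filament conjecture for the Gross-Pitaevskii equation. Preprint, arXiv:2609.13078, 2026.

\bibitem{Ge}
P.~G\'erard. The Gross-Pitaevskii equation in the energy space. In \emph{Stationary and time dependent Gross-Pitaevskii equations}, Contemp. Math. 473, pages 129--148. Amer. Math. Soc., 2008.

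\bibitem{GB}
D.~Golovaty and L.~Berlyand. On uniqueness of vector-valued minimizers of the Ginzburg-Landau functional in annular domains. \emph{Calc. Var. Partial Differential Equations}, 14(2):213--232, 2002.

\bibitem{GPS}
P.~Gravejat, E.~Pacherie and D.~Smets. On the stability of the Ginzburg-Landau vortex. \emph{Proc. Lond. Math. Soc.}, 125(5):1015--1065, 2022.

\bibitem{HS}
M.~Hairer and K.~Seong. Fluctuations of vortex Gibbs measures. Preprint, arXiv:2612.24936, 2026.

\bibitem{HH}
R.-M.~Herv\'e and M.~Herv\'e. \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11(4):427--440, 1994.

\bibitem{INSZ}
R.~Ignat, L.~Nguyen, V.~Slastikov and A.~Zarnescu. Uniqueness of degree-one Ginzburg-Landau vortex in the unit ball in dimensions $N \geq 7$. \emph{C. R. Math. Acad. Sci. Paris}, 356(9):922--926, 2018.

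\bibitem{LM}
L.~Lassoued and P.~Mironescu. Ginzburg-Landau type energy with discontinuous constraint. \emph{J. Anal. Math.}, 77:1--26, 1999.

\bibitem{LZ}
Y.~Liu and L.~Zhao. Global minimizers of the Ginzburg-Landau equation. Preprint, arXiv:2612.24720, 2026.

\bibitem{M95}
P.~Mironescu. On the stability of radial solutions of the Ginzburg-Landau equation. \emph{J. Funct. Anal.}, 130(2):334--344, 1995.

\bibitem{M96}
P.~Mironescu. Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 323(6):593--598, 1996.

\bibitem{We}
H.F.~Weinberger. An isoperimetric inequality for the $N$-dimensional free membrane problem. \emph{J. Rational Mech. Anal.}, 5:633--636, 1956.

\end{thebibliography}

\end{document}
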